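# Diffraction without thermalization at high energy in a one-dimensional Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ Lieb–Liniger bosons on a ring with a delta barrier, at fixed couplings and high energy $E$. For every $N$ we prove that almost all levels are given, with error $E^{-3/2+\varepsilon}$, by an explicit Hamiltonian of $N$ spins. The limiting level spacing distribution is a delta function at zero, so it is neither Poisson nor Wigner–Dyson. For two bosons and all couplings off one line, almost every even eigenstate is an equal superposition of four Bethe states. For $N\ge3$ and all couplings off two lines, almost every eigenstate has a participation ratio smaller than the size of the energy shell by a power of $E$. For three bosons and almost all couplings, seven eighths of the eigenstates have participation ratio at most $E^{\varepsilon}$.

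## 1. Introduction

Two standard diagnostics separate integrable from chaotic quantum systems. The level spacing distribution is expected to change from Poisson to Wigner–Dyson form [1]. The participation ratio is expected to grow until each eigenstate fills the energy shell.

The Lieb–Liniger gas [2] with a delta barrier is a simple setting in which to test this picture. Olshanii, Aupetit-Diallo, Jackson, Vignolo and Albert [3] diagonalized it numerically for two and three bosons. At low energy they found random-matrix statistics, except in the odd two-body sector, which is integrable [4]. At high energy they reported a drift towards Poisson statistics and a saturating participation ratio, about 4 for two bosons. They attributed this to diffraction, by a heuristic argument. Diffraction by delta interactions has been studied as a scattering problem [5–7], but we know of no theorem on the high-energy eigenstates of the nonintegrable sectors on the ring.

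The closest rigorous results concern other operators. Quasimodes give localized eigenfunctions in Šeba billiards [8,9]. Rudnick, Wigman and Yesha proved a delta-function spacing law for the Robin square [10], and level clustering is known in the gas without a barrier [11]. Perturbation theory around typical plane waves is well developed for regular potentials on tori [12,13]. We also borrow the splitting of clusters by an averaged perturbation from Weinstein [14], and the counting of quasimodes from Colin de Verdière [15].

In this work we put the high-energy part of the scenario of [3] on a rigorous footing, extend it to every $N$, and correct it in one respect. The value 4 is exact, but Poisson statistics is not the high-energy limit. The key fact is a selection rule: to leading order, diffraction only converts two cosine waves into two sine waves or back, and the barrier detunes this process.

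Section 2 presents the model and the results valid for every $N$. Sections 3 and 4 treat the eigenstates of two particles and of three or more. Section 5 discusses the mechanism and the limits of the results, and Section 6 concludes. The appendices prove Theorem 1.

## 2. Model

On a ring of length $2\pi$, with $a,b>0$, the bosonic Hamiltonian is

$$H=-\sum_i\partial_i^2+2\pi a\sum_{i<j}\delta(x_i-x_j)+2\pi b\sum_i\delta(x_i),\tag{1}$$

defined by its quadratic form. In the notation of [3], $a=N\gamma/2\pi^2$ and $b=N\gamma_B/2\pi^2$. Let $\psi_j$ be any orthonormal eigenbasis of definite parity, with energies $E_j$. "Almost all" means all but $o(R^N)$ of the states with $E_j\le R^2$, as $R\to\infty$.

The Bethe states of the gas with $b=0$ form an orthonormal basis [16]. We write them $|B_p\rangle$, with $p\in\mathbb Z^N$ taken modulo permutations. For increasing $p$, the Bethe numbers are $p_i+i-(N+1)/2$. Phases are chosen to make the overlap with the symmetrized plane wave $p$ nonnegative. The participation ratio is

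$$\mathcal P_j=\Big(\sum_p|\langle B_p|\psi_j\rangle|^4\Big)^{-1}.$$

Given integer speeds $n_1>\dots>n_N>0$, the $2^N$ states with $p_i=\sigma_in_i$, $\sigma_i=\pm1$, form a *multiplet*, which we view as $N$ spins. Let $Z_i=\sigma_i$, let $X_i$ flip $\sigma_i$, and put

$$q_i=\tfrac12(1+X_i),\qquad K=\sum_iq_i,\qquad F_{ij}=\tfrac12Z_iZ_j(1-X_iX_j).$$

Thus $q_i=1$ for a cosine wave and $q_i=0$ for a sine wave, $K$ counts cosines, and $F_{ij}$ exchanges a cosine with a sine. With $\kappa=2\pi^2/3$, define

$$\begin{aligned}h(n)={}&-b^2(1+\kappa b)\sum_i\frac{q_i}{n_i^2}+ab\sum_{i<j}\left[\frac{(1+\kappa b)F_{ij}}{n_in_j}-\frac{X_i-X_j}{n_i^2-n_j^2}\right]\\&-a^2\sum_{i<j}\frac{(2+\kappa a)(n_i^2+n_j^2+2n_in_jF_{ij})+\kappa b\,(n_i^2X_i+n_j^2X_j)}{(n_i^2-n_j^2)^2}.\end{aligned}\tag{2}$$

This operator commutes with $K$. A *label* is a pair $\nu=(n,u)$, where $u$ runs over an orthonormal basis with $Ku=ku$ and $h(n)u=\mu u$. We set

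$$\phi_\nu=\sum_\sigma u_\sigma|B_{\sigma n}\rangle,\qquad \mathcal E_\nu=|n|^2+\omega_k+\mu,\qquad \omega_k=N(N-1)a+2bk.$$

The $\phi_\nu$ are orthonormal.

**Theorem 1.** *Let $N\ge2$, $a,b>0$, $0<\varepsilon<1/3$ and $\delta=R^{-3+\varepsilon}$. There is a set $\Lambda_R$, containing all but $o(R^N)$ of the labels with $|n|\le R-1$, on which, uniformly as $R\to\infty$, $\mu\to0$ and*

$$\big\|\mathbf 1(|H-\mathcal E_\nu|>\delta)\,\phi_\nu\big\|\to0 .\tag{3}$$

In particular, a typical Bethe state stays in its multiplet for times $t\ll R^{3-\varepsilon}$.

To pass to eigenstates, take any $\Lambda\subset\Lambda_R$ and put

$$\mathcal S_j=\{\nu\in\Lambda:|\mathcal E_\nu-E_j|\le\delta\},\qquad W_j=\sum_{\nu\in\mathcal S_j}|\langle\phi_\nu|\psi_j\rangle|^2\le1 .$$

By (3), $\sum_{E_j\le R^2}W_j\ge(1-o(1))|\Lambda|$. The potential is nonnegative, so the number of levels below $R^2$ is at most the free count, which is $|\Lambda_R|+o(R^N)$. Hence

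$$\sum_{E_j\le R^2}(1-W_j)\le|\Lambda_R\setminus\Lambda|+o(R^N).\tag{4}$$

Call $n$ *regular* if $|n|\le R$ and all $|n_i|$ and $|n_i\pm n_j|$ are at least $cR$. This omits a fraction $O(c)$ of the labels, and it gives $\mu=O(R^{-2})$. In the proofs we fix $c$, let $R\to\infty$, and then let $c\to0$. Constants may depend on $c,N,a,b$. The notation $A\lesssim B$ means $A=O(R^\eta B)$ for every $\eta>0$.

**Corollary.** *(i) Almost all levels and almost all labels can be matched one to one, with $|E_j-\mathcal E_\nu|\le\delta$.*

*(ii) Unfold the spectrum with the Weyl law. In each parity sector and for every $s>0$, the fraction of spacings larger than $s$ tends to zero.*

*Proof.* (i) Take $\Lambda=\Lambda_R$. The numbers $|\langle\phi_\nu|\psi_j\rangle|^2$, $\nu\in\mathcal S_j$, form a fractional matching of size $\sum_jW_j$. By the König–Egerváry theorem, a bipartite graph has an ordinary matching at least as large.

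(ii) Levels matched to regular labels lie in intervals of length $O(R^{-2})$ centered at $r+\omega_k$, where $r\le R^2$ is a sum of $N$ squares. There are $o(R^N)$ such intervals; for $N=2$ this is Landau's theorem. Their total length is $O(1)$, and unfolding multiplies lengths by $O(R^{N-2})$. So only $O(R^{N-2}/s)$ spacings inside the intervals exceed $s$. The remaining spacings number $O(cR^N)+o(R^N)$. Each sector contains asymptotically half of the levels, since the free count bounds each sector from above. ∎

Call two distinct regular labels $(n,u)$ and $(m,u')$ *partners* if their energies differ by at most $2\delta$. The set of numbers $r+2bl$, with $r,l\in\mathbb Z$ and $|l|\le N$, is discrete. For large $R$, partners therefore satisfy

$$|m|^2-|n|^2=2b(k-k'),\qquad|\mu-\mu'|\le2\delta.\tag{5}$$

## 3. Results for two particles

The parity of $\phi_\nu$ is $(-1)^{N-k}$, so for $N=2$ the even sector consists of $k=0$ and $k=2$. Write $n_1+in_2=|n|e^{i\vartheta}$. Then (2) gives

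$$\mu_{k=0}=-\frac{A_-}{|n|^2\cos^22\vartheta},\qquad\mu_{k=2}=-\frac1{|n|^2}\left[\frac{4B}{\sin^22\vartheta}+\frac{A_+}{\cos^22\vartheta}\right],\tag{6}$$

where $A_\pm=a^2(2+\kappa a\pm\kappa b)$ and $B=b^2(1+\kappa b)$.

**Theorem 2.** *Let $N=2$ and $b\ne a+3/\pi^2$. Almost every even eigenstate is, up to a phase and an error $o(1)$ in norm, one of*

$$\tfrac12\sum_\sigma|B_{\sigma n}\rangle,\qquad\tfrac12\sum_\sigma\sigma_1\sigma_2|B_{\sigma n}\rangle .$$

*In particular, $\mathcal P_j\to4$ along almost all even eigenstates.*

*Proof.* It suffices to show that only $o(R^2)$ regular even labels of $\Lambda_R$ have an even partner. After these are removed, each $\mathcal S_j$ contains at most one even label, and (4) gives the claim.

Partners with $k\ne k'$ would have $|m|^2-|n|^2=\pm4b$. This is excluded by condition (G1) of Appendix A, which holds on $\Lambda_R$. So $k=k'$, $|m|=|n|$ and $m\neq n$.

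Put $T=\tan2\vartheta$, $T'=\tan 2\vartheta'$ and $\tau=(4B/A_+)^{1/2}$. The brackets in (6) for $n$ and $m$ differ by

$$A_+(T^2-T'^2)(T^2T'^2-\tau^2)/(TT')^2 .$$

The hypothesis says that $A_-\ne0$. Since $\delta R^2\le R^{-2/3}$, for either value of $k$ we have

$$|n-m|=O(R^{2/3})\quad\text{or}\quad|TT'-\tau|=O(R^{-1/3}).$$

View $n$ and $m$ as Gaussian integers. The vectors $n+m$ and $n-m$ are orthogonal, so $n+m=sw$ and $n-m=is'w$, with $w$ primitive and $s,s'$ nonzero integers. The first alternative thus has $O\big(\sum_{|w|\le R}R^{5/3}|w|^{-2}\big)=o(R^2)$ solutions.

For the second, put $z=s+is'$, $x=\arg w$ and $y=\arg z$. Then $|z||w|\le2R$, $\vartheta=x+y$ and $\vartheta'=x-y$. It follows that $TT'=(\cos4y-\cos4x)/(\cos4y+\cos4x)$, and the condition becomes

$$|\cos4x-\varrho\cos4y|=O(R^{-1/3}),\qquad\varrho=\frac{1-\tau}{1+\tau}\in(-1,1).$$

A sector of opening $\theta$ and radius $Y\ge1$ contains $O(\theta Y^2+Y)$ lattice points.

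If $\varrho\ne0$, fix the smaller of $z$ and $w$. The other lies in $O(1)$ sectors of opening $O(R^{-1/6})$. Summing over the smaller one gives $O(R^{11/6}\log R+R^{3/2})$ solutions.

If $\varrho=0$, then $w$ lies in $O(1)$ fixed sectors of opening $O(R^{-1/3})$. Moreover $|w|^4\cos4x=\operatorname{Re}w^4$ is a nonzero integer, so $|w|\ge C^{-1}R^{1/12}$. Each $w$ allows $O(R^2/|w|^2)$ values of $z$, and a dyadic sum gives $O(R^{23/12})$ solutions. ∎

## 4. Results for three and more particles

An energy window of unit width contains on average of order $E^{N/2-1}$ Bethe states. An ergodic eigenstate would have a participation ratio of at least this order.

For irrational $b$, almost every level lies within $o(1)$ of $\mathbb Z+\omega_k$ for a unique $k$, which we call its *type*. Type $k$ has density $2^{-N}\binom Nk$.

**Theorem 3.** *Let $N\ge3$ and $\varepsilon>0$.*

*(i) If $b\ne a+3/\pi^2$ and $b\ne2a+6/\pi^2$, almost all eigenstates satisfy $\mathcal P_j\le E_j^{N/2-5/4+\varepsilon}$.*

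*(ii) For every irrational $b$ and Lebesgue-almost every $a$, almost all eigenstates of type $k\ge1$ satisfy $\mathcal P_j\le E_j^{(N-3)/2+\varepsilon}$.*

For $N=3$ the shell has size $E^{1/2}$. Part (i) gives $E^{1/4+\varepsilon}$, and part (ii) gives $E^\varepsilon$ for seven eighths of the states.

Both parts reduce to counting partners. Suppose there are $O(R^NM)$ pairs of partners. Remove the $o(R^N)$ labels with more than $R^\varepsilon M$ partners, so that $|\mathcal S_j|\le1+R^\varepsilon M$. If $W_j\ge1/2$, then half the weight of $\psi_j$ lies on $2^N|\mathcal S_j|$ Bethe states, and Cauchy–Schwarz gives $\mathcal P_j\le2^{N+2}|\mathcal S_j|$. By (4), this covers almost all $j$.

**Lemma 1.** *Take two cubes of side $R^{1/2}$ containing regular points, and an integer $r$. The number of $n$ in the first cube and $m$ in the second with $|m|^2-|n|^2=r$ is $\lesssim R^{N-3/2}$.*

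*Proof.* Let $f_I(\theta)=\sum_{x\in I}e^{2\pi i\theta x^2}$, where $I$ is a side of one of the cubes. By Hölder's inequality, the count is at most

$$\max_I\int_0^1|f_I|^{2N}\le CR^{N-3}\max_I\int_0^1|f_I|^6 .$$

Let $x_0\ge cR/2$ be the first point of $I$. The last integral counts solutions of

$$2x_0\sum_{i=1}^3(t_i-t_i')+\sum_{i=1}^3(t_i^2-t_i'^2)=0,\qquad0\le t_i,t'_i\le R^{1/2}.$$

This equation forces $\sum(t_i-t_i')=O(1)$. Given this sum and $t'$, the point $t$ has a fixed sum and a fixed norm. By (A3) below there are $\lesssim1$ such points, so the integral is $\lesssim R^{3/2}$. ∎

**Lemma 2.** *Under the hypothesis of Theorem 3(i), $\det h(n)$ does not vanish identically.*

*Proof.* Put $n_i=1+sx_i$ and $\lambda=2+\kappa a$. As $s\to0$,

$$s^2h\to-\frac{a^2}4\sum_{i<j}\frac{J_{ij}}{(x_i-x_j)^2},\qquad J_{ij}=2\lambda(1+F_{ij})+\kappa b(X_i+X_j).$$

The eigenvalues of $J_{ij}$ are $2\lambda\pm2\kappa b$, $4\lambda$ and $0$. Since $\kappa b\ne\lambda$, its kernel is exactly the singlet of spins $i,j$.

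By the Schur complement formula, the sum is invertible for $x_2$ close to $x_1$, provided its other terms, compressed to this singlet at $x_2=x_1$, are invertible. The compression replaces both $J_{1j}$ and $J_{2j}$ by $2\lambda+\kappa bX_j$. Repeat with the pairs $(3,4),(5,6),\dots$

For even $N\ge4$ we end with a positive scalar. For odd $N$ we end with a scalar plus a positive multiple of $2\lambda+\kappa bX_N$, and this multiple diverges as $x_N\to x_1$. The result is then invertible, because $\kappa b\ne2\lambda$. ∎

*Proof of Theorem 3(i).* Put $x=n/R$. Outside a closed null set, the eigenvalues $f(x)$ of $h(x)$ in each sector $K=k$ are locally analytic. They are homogeneous of degree $-2$.

Suppose $\nabla f$ were parallel to $x$ on an open set. Then $f=C/|x|^2$ there, so $\det(|x|^2h(x)-C)$ vanishes identically as a rational function. Evaluate it at a complex point with $\sum x_i^2=0$ that is not a pole of $h$. This gives $C=0$, contradicting Lemma 2.

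Hence $x\mapsto(|x|^2,f)$ is a submersion, for every branch, outside a closed null set. Restrict the labels to a compact union of cubes $\Omega$ that avoids this set and has nearly full measure.

Cover $R\Omega$ by $O(R^{N/2})$ cubes of side $R^{1/2}$. By (5) and the submersion property, the partners of the points in one cube lie in $O(R^{(N-2)/2})$ cubes. By Lemma 1 there are $\lesssim R^{2N-5/2}$ pairs of partners, which is the required bound. ∎

*Proof of Theorem 3(ii).* Fix $k\ge1$. Since $b$ is irrational, partners have the same $k$ and the same norm. We first show that, for generic $(x,a)$, the eigenvalues $f(x,a)$ in this sector are simple and $x\mapsto(|x|^2,f,\partial_af)$ is a submersion. The discriminant, and the product over branches of the Gram determinants of the three gradients, are rational in $(x,a)$. It is enough to show that neither vanishes identically.

Put $y_i=x_i^2$. For $k<N$, take $a=0$. The branches are indexed by the set $\mathcal C$ of cosines and are generically simple, with

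$$f=-B\sum_{i\in\mathcal C}y_i^{-1},\qquad\partial_af=-2b\sum_{i\in\mathcal C,\ j\notin\mathcal C}(y_i-y_j)^{-1}.$$

For $k=N$ and any $a>0$, the functions $f$ and $\partial_af$ span the same space as $\sum y_i^{-1}$ and $\sum_{i<j}(y_i+y_j)/(y_i-y_j)^2$.

In either case, approach a pole $y_i=y_j$ of the last function. Its gradient in $y$ becomes parallel to $e_i-e_j$. For generic remaining coordinates, this vector is independent of $(1,\dots,1)$ and of $(y_l^{-2}\mathbf 1_{l\in\mathcal C})_l$. For $k=N$ this follows from the components $i,j$, and for $k<N$ from these and any third component.

Consequently, all but finitely many values of $a$ have a neighborhood $I$ on which both properties hold throughout a compact set $\Omega$ of nearly full measure. For $n,m\in R\Omega$ of equal norm and two branches $f,\tilde f$, let

$$g(a)=f(n/R,a)-\tilde f(m/R,a).$$

Partners have $|g|\le\delta'=2R^{-1+\varepsilon}$. For fixed $a$ and $\rho\ge R^{-1/2}$, the cube count used in part (i) now gives

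$$\#\{\text{pairs with }|g|,|g'|=O(\rho)\}\lesssim R^{N/2}\cdot\rho^2R^{(N-1)/2}\cdot R^{N-3/2}=\rho^2R^{2N-2}.\tag{7}$$

We integrate the number of partners over $a\in I$. By (7), those with $|g'|\le R^{-1/2}$ contribute $\lesssim R^{2N-3}$.

For dyadic $\rho\ge R^{-1/2}$, cut $I$ into $O(1/\rho)$ intervals $J$ of length $O(\rho)$ on which every $g'$ varies by less than $\rho/2$. Suppose a pair has $|g|\le\delta'$ and $\rho<|g'|\le2\rho$ somewhere in $J$. Then it is counted by (7) at the midpoint of $J$, and it satisfies $|g|\le\delta'$ on a subset of $J$ of length $O(\delta'/\rho)$. Each $\rho$ therefore contributes $\lesssim\delta'R^{2N-2}$.

The integral is thus $\lesssim R^{2N-3+\varepsilon}$. By Markov's inequality and the Borel–Cantelli lemma, for almost every $a$ there are at most $R^{2N-3+2\varepsilon}$ pairs for all large dyadic $R$. Dyadic $R$ suffice for a statement about density, and countably many $\Omega$, $I$ and $\varepsilon$ are needed. ∎

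## 5. Discussion

Consider the second-order process $(p_1,p_2)\to(m_1,m_2)$ that involves one collision and one encounter with the barrier, conserves energy, and changes the speeds. Appendix B shows that its amplitude is

$$-\frac{2ab}{p_1p_2+m_1m_2}.$$

This is of order $1/E$, like the splittings produced by $h$, so its size alone does not explain localization. What matters is that it changes $K$ by exactly two, at an energy cost $4b$. When $4b$ is an integer, this cost can be paid by moving to another shell. But for a typical state that shell contains no lattice point reachable by the process.

The following estimate suggests why the clusters were not reported in [3]. For $N=2$ and $\gamma=\gamma_B=10$ we have $a=b\approx1$, and (6) gives $|\mu_{k=2}|\gtrapprox 90/E$. Clusters a unit apart should then be resolved only for $E\gg10^2$. The two-body histograms of [3] use the lowest 200 levels, which have $E$ of order $10^2$ or less.

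The results have limits. They do not address the random-matrix statistics at low energy, or the statistics within one cluster. They allow exceptional eigenstates of density zero. On the line $b=a+3/\pi^2$, $h$ vanishes for $k=0$, and a higher order would be needed. For $N\ge3$ we expect almost every eigenstate to lie in a single multiplet, so that $\mathcal P_j\le2^N+o(1)$, but we have not proved this.

## 6. Conclusion

At high energy, the Lieb–Liniger gas with a barrier is governed by the spin Hamiltonian (2), for any fixed number of particles. Its levels cluster rather than become Poissonian. Outside the stated exceptional couplings, typical eigenstates fail to fill the energy shell, and for two bosons the even participation ratio tends to exactly 4.

## Appendix A. Lattice sums

In Fourier space, $H=|m|^2+V$ acts on symmetric functions of $m\in\mathbb Z^N$, with

$$(V\psi)(m)=\sum_{\alpha\in\Phi}v_\alpha\sum_{t\in\mathbb Z}\psi(m+t\alpha).$$

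Here $\Phi$ consists of the $e_i$, with $v_\alpha=b$, and the $e_i-e_j$ ($i<j$), with $v_\alpha=a$. Adding the vectors $e_i+e_j$ gives the set $\Psi$ of *roots*. The reflections $s_\alpha$ in the roots generate the group $\mathcal W$ of signed permutations. Write $D(m)=|m|^2-|n|^2$ and $\langle x\rangle=1+|x|$. In this appendix, $n$ is not required to be ordered or positive.

We use four facts. Points in (A3) and (A4) have size $R^{O(1)}$.

**(A1)** On any root line, $\sum_m(A+||m|^2-E|)^{-1}=O(A^{-1/2})$, uniformly in $E$ and $A\ge1$. Indeed, $O(\sqrt Y)$ points of the line satisfy $||m|^2-E|\le Y$, for $Y\ge1$.

**(A2)** With $d=2\alpha\cdot m/|\alpha|^2$, we have $|m+t\alpha|^2-|m|^2=|\alpha|^2t(t+d)$. Moreover,

$$|t(t+d)|\ge\tfrac12|d|\min(|t|,|t+d|),\qquad\sum_{t\ne0,-d}|t(t+d)|^{-1}=O\Big(\frac{\log(2+|d|)}{\langle d\rangle}\Big).$$

**(A3)** A root plane $p+\mathbb Z\alpha+\mathbb Z\beta$ contains $\lesssim1$ points of a given norm. The squared projection of $m$ on the span of $\alpha,\beta$ is $Q(\alpha\cdot m,\beta\cdot m)/\Gamma$, where

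$$Q(x,y)=|\beta|^2x^2-2(\alpha\cdot\beta)xy+|\alpha|^2y^2,\qquad\Gamma=|\alpha|^2|\beta|^2-(\alpha\cdot\beta)^2 .$$

The divisor bound for the positive definite form $Q$ then applies.

**(A4)** Given $\xi\in\mathbb Z^N$, a root $\beta$ and an integer $r$, there are $\lesssim R^{N-1}$ pairs with $|n|\le R$, $m\in n+\xi+\mathbb Z\beta$, $m\notin\mathcal Wn$ and $D(m)=r$.

To prove (A4), fix the $\beta$-line through $n$; there are $O(R^{N-1})$ choices. The equation becomes $(\beta\cdot m)^2-(\beta\cdot n)^2=q$, with an integer $q$ determined by the line. If $q\ne0$, it has $\lesssim1$ solutions. If $\xi$ is not parallel to $\beta$, then $q$ is a nonconstant affine function of the line. It vanishes for $O(R^{N-2})$ lines, each giving $O(R)$ solutions. If $\xi$ is parallel to $\beta$, then $q=0$ forces $m\in\{n,s_\beta n\}$, which is excluded.

Now consider paths $n\to m_1\to m_2\to m_3$ along roots $\alpha,\beta,\gamma$, with every $m_i\notin\mathcal Wn$. We allow $m_2=m_1$ but require $D_3\ne D_2$, where $D_i=D(m_i)$. Put

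$$\Sigma_2(n)=\sum_{m_1,m_2}\frac1{|D_1|\langle D_2\rangle},\qquad\Sigma_3(n)=\sum_{m_1,m_2,m_3}\frac1{|D_1|\langle D_2\rangle\langle D_3\rangle},\qquad D_*=8\sum_{\alpha\in\Phi}v_\alpha .$$

**Lemma 3.** *For every $\eta>0$, all but $o(R^N)$ regular points $n$ satisfy the following $\mathcal W$-invariant conditions.*

*(G1) No root plane through $n$ contains a point with $0<|D|\le D_*$. Its points with $D=0$ are not orthogonal to any root.*

*(G2) $\Sigma_2\le R^{-2+\eta}$ and $\Sigma_3\le R^{-3+\eta}$.*

*Proof of (G1).* A point with $D=r\ne0$ makes $Q(\alpha\cdot n,\beta\cdot n)+\Gamma r$ a value of $Q$. Let $\ell\nmid\Gamma r$ be an odd prime for which $-\Gamma$ is a quadratic nonresidue. Then $\ell$ divides no value of $Q$ exactly once, and $Q$ takes each nonzero value $\ell+1$ times modulo $\ell$.

Thus a fraction $(\ell^2-1)/\ell^3$ of the classes of $n$ modulo $\ell^2$ is excluded. Different primes give independent conditions, and the sum of $1/\ell$ over these primes diverges. So the $n$ that admit such a point have density zero.

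For the second assertion, there are $O(R^{N-1})$ points orthogonal to a root in the ball of radius $R$. By (A3), each arises from $\lesssim1$ points $n$.

*Proof of (G2).* By Markov's inequality, it suffices to show that the averages over regular $n$ are $\lesssim R^{-2}$ and $\lesssim R^{-3}$. By (A1), paths with some $|D_i|>R^{10}$ contribute $O(R^{-5})$, and we discard them.

By (A2), we can write $m_1=n'+t\alpha$, with $n'\in\{n,s_\alpha n\}$, $t\ne0$ and $|D_1|\ge C^{-1}R|t|$. Apply (A4) with $\xi=t\alpha$, and sum over $t$ and $r$. This gives the bound for $\Sigma_2$.

For $\Sigma_3$ we fix a small $\theta=\theta(c)$ and use the inequality

$$\frac1{\langle D_2\rangle\langle D_3\rangle}\le\frac1{|D_3-D_2|}\Big(\frac1{\langle D_2\rangle}+\frac1{\langle D_3\rangle}\Big).\tag{8}$$

*Case 1: $|D_2|\ge\theta R^2$.* If $\beta\ne\gamma$, the sum over $m_1$ is $\lesssim R^{-1}$ and the middle factor is $O(R^{-2})$. By (A3), the sum of $\langle D_3\rangle^{-1}$ over $(m_2,m_3)$ is $\lesssim1$. If $\beta=\gamma$, the sum over $m_2$ is $O(R^{-1})$ by (A1), and the remaining sum is at most $\Sigma_2$.

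*Case 2: $|D_2|<\theta R^2\le|D_1|$.* If $\alpha=\beta$, the sum over $m_1$ is $O(R^{-1})$, and the remaining sum is $O(\Sigma_2)$. If $\alpha\ne\beta$, fix $m_2$, $m_3$ and $|n|^2$. By (A3) there are $\lesssim1$ choices of $(n,m_1)$. Summing (8) over $|n|^2$ gives $\lesssim|D_3-D_2|^{-1}$. By (A2), the sum of this over $m_3$ is $\lesssim\langle\gamma\cdot m_2\rangle^{-1}$. The sum over $|m_2|\le2R$ is then $\lesssim R^{N-1}$. Together with $|D_1|^{-1}=O(R^{-2})$, the total is $\lesssim R^{N-3}$.

*Case 3: $|D_1|,|D_2|<\theta R^2$.* Apply (A2) twice. For small $\theta$, the point $m_2$ lies within $cR/4$ of $\mathcal Wn$, so $|\gamma\cdot m_2|\ge cR/2$. Hence $m_3$ or $s_\gamma m_3$ equals $m_2+t'\gamma$, with $t'\ne0$ and $|D_3-D_2|\ge C^{-1}R|t'|$. By (8), the weight of the path is at most

$$\frac C{R^2|tt'|}\Big(\frac1{\langle D_2\rangle}+\frac1{\langle D_3\rangle}\Big).$$

Apply (A4) to the two terms, with $\xi=t\alpha$ and $\xi=t\alpha+t'\gamma$ respectively. The total is again $\lesssim R^{N-3}$. ∎

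## Appendix B. Calculation of the matrix elements

Split $V=V^0+V'$, where $V^0$ is the part that conserves $|m|^2$. It preserves each $\mathcal W$-orbit. On an orbit with no point orthogonal to a root,

$$V^0=\sum_{\alpha\in\Phi}A_\alpha,\qquad A_\alpha=v_\alpha(1+s_\alpha),$$

and on symmetric functions this equals $N(N-1)a+2bK$.

Let $n$ be regular. We identify normalized spin vectors with normalized symmetric functions on $\mathcal Wn$. For such a function $u$, put $y[u]=-V'u/D$. This is supported where $|D|\ge cR/2$, and $\|y[u]\|_{\ell^1}\lesssim R^{-1}$.

**Lemma 4.** *Let $Ku=ku$.*

*(i) On any other orbit with $D=0$ and no point orthogonal to a root, $Vy[u]$ has components only in the sectors $K=k\pm2$.*

*(ii) For every normalized symmetric $u'$ on $\mathcal Wn$, the quantity*

$$\langle u',Vy[u]\rangle+\langle y[u'],(V-\omega_k)y[u]\rangle$$

*is $O(R^{-2})$. If $Ku'=ku'$, it equals $\langle u',h(n)u\rangle+O(R^{-3})$.*

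*Proof. Second order.* For $D(m)=0$, the value $(Vy[u])(m)$ is a sum of terms $-v_\alpha v_\beta u(p)/D(m_1)$ over paths $p\to m_1\to m$, with $p\in\mathcal Wn$ and $D(m_1)\ne0$. There are four kinds of path.

(a) *Equal roots.* These paths end in $\mathcal Wn$. Since $\sum_{t\ne0,-d}1/t(t+d)=2/d^2$, they give the operator

$$-b^2\sum_i\frac{q_i}{n_i^2}-2a^2\sum_{i<j}\frac1{(p_i-p_j)^2}.\tag{9}$$

The part of $(p_i-p_j)^{-2}$ that conserves $K$ is $(n_i^2+n_j^2+2n_in_jF_{ij})/(n_i^2-n_j^2)^2$.

(b) *Orthogonal roots.* The two orders of the steps have opposite denominators and cancel.

(c) *Two pair roots on three particles.* The function $u$ is constant on the permutations of $(p_1,p_2,p_3)$. The intermediate point shares one coordinate $m_l$ with the endpoint and another coordinate $p_r$ with the source. Each $(l,r)$ gives four paths, with $D=2\prod_{r'\ne r}(m_l-p_{r'})$.

Put $\chi(x)=\prod_r(x-p_r)$. The sum of $1/D$ over $r$ is $(3m_l-\sum_rp_r)/2\chi(m_l)$. The triples $m$ and $p$ have the same sum and norm, so $\chi(m_l)$ is independent of $l$. The sum over $l$ therefore vanishes. If $\chi(m_l)=0$, then $m$ is a permutation of $p$. The allowed paths then give a multiple of $\sum_l1/\chi'(p_l)=0$.

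(d) *A pair root and the barrier acting on one member of the pair.* Summing over both orderings of the source pair $(p_1,p_2)$ gives $-ab\,u(p)\mathcal A$, where

$$\mathcal A=\sum_{l=1,2}\frac1{(m_l-p_1)(m_l-p_2)}+\sum_{r=1,2}\frac1{(p_r-m_1)(p_r-m_2)},$$

and terms with zero denominator are omitted.

If the speeds change, use $(m_l^2-p_1^2)(m_l^2-p_2^2)=p_1^2p_2^2-m_1^2m_2^2$ to obtain

$$\mathcal A=\frac{2(p_1p_2-m_1m_2)}{p_1^2p_2^2-m_1^2m_2^2}.$$

The denominator does not depend on the signs. This kernel therefore maps two sines to two cosines, maps two cosines to two sines, and annihilates mixed states. This proves (i).

If the speeds do not change, $\mathcal A$ equals $\pm1/(p_1^2-p_2^2)$ for a flip of the first or second sign, $1/p_1p_2$ for a double flip, and zero for no flip. The part that conserves $K$ is

$$ab\sum_{i<j}\Big[\frac{F_{ij}}{n_in_j}-\frac{X_i-X_j}{n_i^2-n_j^2}\Big].\tag{10}$$

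*Third order.* Put $w_\alpha(p)=(A_\alpha u)(p)/(2\alpha\cdot p)$, and define $w'_\alpha$ from $u'$ in the same way. Let $S$ be the periodic sawtooth, with $S(\theta)=\pi-\theta$ on $(0,2\pi)$ and $S(0)=0$. Partial fractions give, uniformly in position space,

$$y[u](x)=-i\sum_{\alpha\in\Phi}S(\alpha\cdot x)\sum_{p\in\mathcal Wn}w_\alpha(p)e^{ip\cdot x}+O(R^{-2}).$$

Insert this into $\langle y[u'],(V-\omega_k)y[u]\rangle$. On the subtorus $\gamma\cdot x=0$, the factor $e^{i(p-p')\cdot x}$ oscillates with frequency of order $R$, unless $p'\in\{p,s_\gamma p\}$. Products of sawtooth functions have bounded variation, so the oscillating terms contribute $O(R^{-3})$. The same holds for the terms with $p\neq p'$ in the integral over the whole torus.

On the subtorus, $S(\gamma\cdot x)=0$. For $\alpha,\beta\ne\gamma$, the mean of $S(\alpha\cdot x)S(\beta\cdot x)$ is $\pi^2/3$ if $\alpha\equiv\beta$ modulo $\gamma$, after a choice of signs, and zero otherwise. Since $A_\alpha w_\alpha=0$, the result, up to $O(R^{-3})$, is

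$$\frac{\pi^2}3\Big[\sum_\alpha\langle w'_\alpha,(V^0-\omega_k)w_\alpha\rangle+\sum_\gamma\ \sum_{\alpha\ne\beta,\ \alpha\equiv\beta\,(\gamma)}\langle w'_\alpha,A_\gamma w_\beta\rangle\Big].$$

This is $O(R^{-2})$.

Now let $Ku'=ku'$. We have $w_{e_i}=bq_iu/p_i$, $w_{e_i-e_j}=au/(p_i-p_j)$, and

$$V^0-\omega_k=2b(K-k)+a\sum_{\gamma=e_i-e_j}(s_\gamma-1).$$

The bracket has the following contributions, written as operators between $u'$ and $u$.

- Using $Kp_i=p_i(K-X_i)$, the term $2b(K-k)$ gives
$$-2b^3\sum_i\frac{q_i}{n_i^2}-2a^2b\sum_{i<j}\frac{n_i^2X_i+n_j^2X_j}{(n_i^2-n_j^2)^2}.$$
- For $\gamma=e_i-e_j$, the term $\alpha=\gamma$ gives $-2a^3/(p_i-p_j)^2$. Roots fixed by $s_\gamma$ give zero.
- For the same $\gamma$, a pair $\alpha,\beta$ exchanged by $s_\gamma$ gives $2a(\langle w'_\alpha,w_\beta\rangle+\langle w'_\beta,w_\alpha\rangle)$ from the two sums together. For $\{e_i,e_j\}$ this is $2ab^2F_{ij}/n_in_j$. For $\{e_i-e_l,e_j-e_l\}$ it is $4a^3/(p_i-p_l)(p_j-p_l)$, whose cyclic sum vanishes.
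- For $\gamma=e_i$, the pair $\{e_j,e_j-e_i\}$ gives $4ab^2q_iq_j/(n_j^2-n_i^2)$. This cancels under $i\leftrightarrow j$.

Multiplying by $\pi^2/3=\kappa/2$ and adding (9) and (10) gives (2). ∎

## Appendix C. Proof of Theorem 1

For a Fourier sequence $f$, put $\|f\|_*=\sum_m|f(m)|/\langle D(m)\rangle$.

**Lemma 5.** *Let $E=|n|^2+O(1)$, and let $\psi$ in the form domain satisfy $(H-E)\psi=f$. Then, for $\delta\le1$,*

$$\|\mathbf 1(|H-E|>\delta)\psi\|\le C\|f\|_*/\delta .$$

*Proof.* Let $z=E+iA$ and $\varphi=(H-z)^{-1}g$, with $g\in\ell^2$. Then

$$(|m|^2-z)\varphi(m)=g(m)-(V\varphi)(m).$$

Since $\varphi$ lies in the form domain, its line sums are bounded by Cauchy–Schwarz. So $M=\sup_m||m|^2-z|\,|\varphi(m)|$ is finite. By (A1), $M\le\|g\|+CA^{-1/2}M$.

Fix $A$ large enough that $M\le2\|g\|$. Pairing $\varphi$ with $f$ gives

$$\|(H-E)(H-\bar z)^{-1}\psi\|\le C\|f\|_* ,$$

and the spectral theorem finishes the proof. ∎

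Take a regular label satisfying (G1) and (G2), with $\eta$ much smaller than $\varepsilon$. Let $P$ be the restriction to $\mathcal Wn$, and put

$$L=D+V^0-\omega_k,\qquad y=y[u],\qquad g=(V-\omega_k)y,\qquad y_2=-L^{-1}(1-P)g .$$

The inverse acts orbit by orbit, and we check that it is well defined.

- On orbits with $|D|>D_*$, it equals $1/D+O(D^{-2})$.
- By (G1), any other orbit meeting the support of $(1-P)g$ has $D=0$ and no point orthogonal to a root. There $L=2b(K-k)$, which by Lemma 4(i) acts as $\pm4b$ on the components of $g$.

Consequently $y$ and $y_2$ lie in the form domain, and

$$\|y_2\|_{\ell^1}=O(\Sigma_2),\qquad\|(1-P)V'y_2\|_*=O(\Sigma_3).$$

In the second bound, $L^{-1}$ may move a point within its orbit. This is harmless, because the last step in $\Sigma_3$ ranges over all roots. By construction,

$$(H-|n|^2-\omega_k)(u+y+y_2)=\zeta+(1-P)V'y_2,\qquad\zeta=Pg+PV'y_2 .$$

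On the support of $V'u'$, replace $L^{-1}$ by $1/D$. We have $\sup|g|\lesssim R^{-1}$, and the sum of $D^{-2}$ over this support is $O(R^{-2})$. Hence

$$\langle u',\zeta\rangle=\langle u',Vy\rangle+\langle y[u'],g\rangle+O(R^{-3+\eta}).$$

By Lemma 4(ii), $\zeta=\mu u+\zeta_\perp+O(R^{-3+\eta})$, where $\zeta_\perp=O(R^{-2})$ is orthogonal to the sector $K=k$. Put

$$y_3=-[2b(K-k)]^{-1}\zeta_\perp,\qquad\psi=u+y+y_2+y_3 .$$

Then

$$(H-\mathcal E_\nu)\psi=(1-P)V'y_2+V'y_3-\mu(y+y_2+y_3)+O(R^{-3+\eta}),$$

where the last error is supported on $\mathcal Wn$. Every term has $*$-norm $O(R^{-3+\eta})$. By Lemma 5,

$$\|\mathbf 1(|H-\mathcal E_\nu|>\delta)\psi\|=O(R^{\eta-\varepsilon}).$$

Also $\|\psi-u\|\lesssim R^{-1}$.

It remains to compare $u$ with $\phi_\nu$. The rapidities are ordered like the Bethe numbers, so the Bethe equations [2] read

$$\lambda_i=p_i+\frac1\pi\sum_{l\ne i}\arctan\frac{\pi a}{\lambda_i-\lambda_l}.$$

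For regular $p$, they give first $\lambda_i=p_i+O(1)$ and then $\lambda_i=p_i+O(1/R)$. The Bethe amplitudes are proportional to $\prod_{l<i}\big[1-i\pi a/(\lambda_{Q(i)}-\lambda_{Q(l)})\big]=1+O(1/R)$, for each permutation $Q$, where the $i$ multiplying $\pi a$ is the imaginary unit. Thus $|B_p\rangle$ is within $O(1/R)$ of the symmetrized plane wave, and $\|\phi_\nu-u\|=O(1/R)$. With our choice of phases, parity maps $|B_p\rangle$ to $|B_{-p}\rangle$, as used in Section 3.

This proves (3) for each fixed $c$. Letting $c\to0$ sufficiently slowly with $R$ defines $\Lambda_R$. ∎
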